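\documentclass[review]{elsarticle}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\tr}{{\mathrm{Tr}}}
\newcommand{\gf}{{\mathrm{GF}}}
\newcommand{\GA}{{\mathrm{GA}}}

\begin{document}

\begin{frontmatter}

\title{A short proof for the $3$-designs from Kasami APN functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tang showed that every Kasami APN function over $\gf(q)$, where $q=2^n$ and $n$ is odd,
gives a base block whose orbit under the general affine group is a
$3$-$(q,q/2,q(q-4)/8)$ design. This paper gives a short and self-contained proof of that theorem.
The design property comes from one linear substitution, which turns a binary cubic form into a sum
of two cubes. No roots of cubic equations have to be counted. The Walsh transform of the base block,
which Tang quotes from Dillon and Dobbertin, is derived in full, and the APN property is not assumed.
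\end{abstract}

\end{frontmatter}

\section{Introduction}

A $t$-$(v,k,\lambda)$ \emph{design}, where $t\le k\le v$, consists of a set of $v$ points and a set
of $k$-subsets of it, called blocks, such that any $t$ distinct points lie together in exactly
$\lambda$ blocks. The general affine group $\GA_1(q)$ is formed by the maps $x\mapsto ax+b$ on
$\gf(q)$ with $a\ne 0$. For a base block $B\subseteq\gf(q)$, we write $\GA_1(q)(B)$ for its orbit
and $\GA_1(q)_B$ for its stabilizer.

Throughout, $n\ge 3$ is odd, $i$ is a positive integer with $\gcd(i,n)=1$, and
\[
q=2^n,\qquad r=2^i,\qquad s=r^2-r+1.
\]
Thus $x^s$ is a Kasami function. We have
\begin{align}\label{eq:gcd}
\gcd(r^2-1,q^2-1)=4^{\gcd(i,n)}-1=3,
\end{align}
and $3\nmid q-1$. So $3$ and $r+1$ are invertible modulo $q-1$, and fractional exponents are
understood in this sense. With $d=\frac{r+1}{3}$, each of $x^3$, $x^{r+1}$ and $x^d$ permutes
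$\gf(q)$. Define
\begin{align}\label{eq:B}
g(x)=\left((x+1)^s+x^s+1\right)^{\frac{1}{r+1}},\qquad
B=\gf(q)\setminus\{g(x):x\in\gf(q)\}.
\end{align}

Tang \cite[Theorem 13]{Tang} proved that the orbit of this base block is a
$3$-$(q,q/2,q(q-4)/8)$ design. Our aim is a simpler proof, valid for all such $n$ and $i$, that needs
only basic facts on finite fields and their additive characters. The new step is Lemma
\ref{lem:triple}. The cubic form that governs the number of blocks through three points becomes
diagonal in a basis made of one vector and its image under $x\mapsto x^r$.

Section \ref{sec:walsh} computes the Walsh transform of $B$, and Section \ref{sec:stab} determines
its stabilizer. Section \ref{sec:design} proves the theorem and compares the argument with earlier
work. Section \ref{sec:summary} is a summary.

\section{The Walsh transform of the base block}\label{sec:walsh}

Let $\chi(x)=(-1)^{\tr(x)}$, where $\tr$ is the trace from $\gf(q)$ to $\gf(2)$. A summation
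variable runs over $\gf(q)$ unless another range is shown. Since $\chi(x^2)=\chi(x)$, we have
\begin{align}\label{eq:orth}
\sum_x\chi(ax^2+bx)=\sum_x\chi\left((a+b^2)x^2\right)=
\begin{cases} q, & a=b^2,\\ 0, & \text{otherwise}.\end{cases}
\end{align}
Put $G(\rho)=\sum_x\chi(x^3+\rho x)$. In $G(\rho)^2$, name the two variables $x$ and $x+h$. Then
\begin{align}\label{eq:G2}
G(\rho)^2=\sum_h\chi(h^3+\rho h)\sum_x\chi(hx^2+h^2x)=q\left(1-\chi(\rho)\right)
\end{align}
by (\ref{eq:orth}), because $h=h^4$ only for $h\in\{0,1\}$, and $\chi(1)=-1$. In particular,
$G(0)=0$.

The next two lemmas recover a formula of Dillon and Dobbertin \cite[Lemma A1]{DD04}, and the idea of
passing to Dickson polynomials is also theirs. Recall that the Dickson polynomial $D_m$ over
$\gf(2)$ is defined by $D_m(z+z^{-1})=z^m+z^{-m}$. Thus $D_m(0)=0$, $D_1(v)=v$ and $D_3(v)=v^3+v$.

\begin{lemma}\label{lem:sum}
For every $\mu\in\gf(q)^*$, we have $\sum_x\chi(\mu g(x))=G(\mu^d)$.
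\end{lemma}

\begin{proof}
Let $S$ be the sum on the left, and let $\theta=\mu^{r+1}$. Since $s+r=r^2+1$,
\begin{align*}
(x^2+x)^r g(x)^{r+1}
&=x^r(x^{r^2}+1)(x+1)+(x^r+1)x^{r^2+1}+x^{2r}+x^r\\
&=(x^r+x)^{r+1}.
\end{align*}
The elements $x=0,1$ contribute $2$ to $S$. For any other $x$, put $y=x^r$, and let $v\neq 0$ be the
unique element with $y^2+y=\theta v^{r+1}$. The identity above gives $\mu g(x)=(x^r+x)/v$, which has
the same trace as $y/v+y/v^r$. Detecting the equation between $y$ and $v$ by a sum over $w$, we get
\[
S=2+\frac1q\sum_{v\ne0}\sum_w\chi(\theta w)
\sum_y\chi\left(\frac{w(y^2+y)+(v^r+v)y}{v^{r+1}}\right).
\]
By (\ref{eq:orth}), the sum over $y$ is $q$ if
\[
w^2+v^{r+1}w+v^{2r}+v^2=0,
\]
and is $0$ otherwise. The two roots of this quadratic are $D_{r+1}(v)$ and $D_{r-1}(v)$. Indeed,
writing $v=z+z^{-1}$ with $z\in\gf(q^2)^*$, we see that these elements have sum
$(z^r+z^{-r})(z+z^{-1})=v^{r+1}\neq0$ and product $z^{2r}+z^{-2r}+z^2+z^{-2}=v^{2r}+v^2$. Hence
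\[
S=K_{r+1}+K_{r-1},\qquad\text{where } K_m=\sum_v\chi(\theta D_m(v)),
\]
the two terms with $v=0$ supplying the constant $2$.

Let $z$ run through the subgroup of order $q-1$ of $\gf(q^2)^*$, and then through the subgroup of
order $q+1$. Then $z+z^{-1}$ runs through $\gf(q)$ exactly twice, since it lies in $\gf(q)$ precisely
when $z^q=z^{\pm1}$. The multiset of $m$-th powers in a cyclic group of order $N$ depends on $m$ only
through $\gcd(m,N)$. So $K_m$ depends on $m$ only through $\gcd(m,q^2-1)$. For the coprime integers
$r+1$ and $r-1$, these greatest common divisors are $1$ and $3$ in some order, by (\ref{eq:gcd}).
As $K_1=0$, it follows that
\[
S=K_3=\sum_v\chi\left(\theta(v^3+v)\right)=\sum_x\chi\left(x^3/\theta+x\right)=G(\mu^d).
\]
Here we substituted $v=x^2/\theta$, and then replaced $x$ by $\mu^dx$.
\end{proof}

\begin{lemma}\label{lem:walsh}
We have $|B|=q/2$, and $\sum_{y\in B}\chi(\mu y)=-\frac12G(\mu^d)$ for every $\mu\in\gf(q)^*$.
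\end{lemma}

\begin{proof}
Let $F(y)=|g^{-1}(y)|-1$. This is an odd integer, because $g(x+1)=g(x)$. By Lemma \ref{lem:sum},
$\sum_yF(y)\chi(\mu y)=G(\mu^d)$ for $\mu\neq0$, and both sides vanish for $\mu=0$. Parseval's
identity and (\ref{eq:G2}) give
\[
\sum_yF(y)^2=\frac1q\sum_\rho G(\rho)^2=q.
\]
So $F(y)=\pm1$ for all $y$. Thus $(1-F)/2$ is the characteristic function of $B$, which gives both
assertions.
\end{proof}

\section{The stabilizer of the base block}\label{sec:stab}

The following lemma shows that the orbit of $B$ has $q(q-1)$ distinct blocks.

\begin{lemma}\label{lem:stab}
The stabilizer $\GA_1(q)_B$ is trivial.
\end{lemma}

\begin{proof}
Suppose that $aB+b=B$ with $a\neq0$. By Lemma \ref{lem:walsh},
\[
G(\mu^d)=\chi(b\mu)\,G(a^d\mu^d)\qquad\text{for all }\mu\neq0.
\]
Squaring and using (\ref{eq:G2}), we get $\chi(\rho)=\chi(a^d\rho)$ for all $\rho$. So $a^d=1$, that
is, $a=1$. Now $\chi(b\mu)=1$ for the $q/2$ nonzero elements $\mu$ with $G(\mu^d)\ne0$, and also for
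$\mu=0$. These are more than half of the field, so $b=0$.
\end{proof}

\section{The $3$-designs from Kasami APN functions}\label{sec:design}

\subsection{The design property from a sum of two cubes}

We can now state and prove Tang's theorem.

\begin{theorem}\label{thm:main}
Let $q=2^n$ with $n\ge3$ odd, let $i$ be a positive integer coprime to $n$, and let $B$ be defined by
(\ref{eq:B}). Then $(\gf(q),\GA_1(q)(B))$ is a $3$-$\left(q,\frac q2,\frac{q(q-4)}{8}\right)$ design.
\end{theorem}

The proof rests on the following lemma.

\begin{lemma}\label{lem:triple}
Let $u\in\gf(q)\setminus\gf(2)$ and $(c_1,c_2,c_3)=(1,u,1+u)$. Then
\[
\sum_\rho G(c_1^d\rho)\,G(c_2^d\rho)\,G(c_3^d\rho)=0.
\]
\end{lemma}

\begin{proof}
For $c\neq0$, we have $G(c^d\rho)=\sum_x\chi(x^3/c^{r+1}+\rho x)$. So the sum equals
\begin{align}\label{eq:plane}
q\sum_{x_1+x_2+x_3=0}\chi\left(\frac{x_1^3}{c_1^{r+1}}+\frac{x_2^3}{c_2^{r+1}}
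+\frac{x_3^3}{c_3^{r+1}}\right).
\end{align}
The vectors $(c_1,c_2,c_3)$ and $(c_1^r,c_2^r,c_3^r)$ lie in the plane $x_1+x_2+x_3=0$. They form a
basis of it, because $\gcd(i,n)=1$ implies $u^r\ne u$. Substitute $x_j=c_jX+c_j^rY$. Then
\[
\frac{x_j^3}{c_j^{r+1}}=c_j^{2-r}X^3+c_jX^2Y+c_j^rXY^2+c_j^{2r-1}Y^3.
\]
On adding over $j$, the two middle terms disappear. What remains is $\alpha X^3+\beta Y^3$, where
$\alpha=c_1^{2-r}+c_2^{2-r}+c_3^{2-r}$ and
\[
\beta=1+\frac{u^{2r}}{u}+\frac{1+u^{2r}}{1+u}=\frac{(u+u^r)^2}{u+u^2}\ne0.
\]
Thus (\ref{eq:plane}) equals $q\sum_X\chi(\alpha X^3)\sum_Y\chi(\beta Y^3)$. The last factor is $0$,
since cubing permutes $\gf(q)$.
\end{proof}

\begin{proof}[\textbf{The proof of Theorem \ref{thm:main}}]
The blocks have size $q/2$ by Lemma \ref{lem:walsh}. As $\GA_1(q)$ is $2$-transitive and permutes the
blocks, it is enough to count the blocks containing $T=\{0,1,u\}$, where $u\notin\gf(2)$. Take
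$c_1,c_2,c_3$ as in Lemma \ref{lem:triple}. The map $(a,b)\mapsto(au+b,\,a+b,\,b)$ is a bijection
from $\gf(q)^2$ onto the plane $c_1y_1+c_2y_2+c_3y_3=0$. Hence the number of pairs $(a,b)$ with
$aT+b\subseteq B$ is
\[
\frac1q\sum_\mu\prod_{j=1}^3\sum_{y\in B}\chi(c_j\mu y)
=\frac{q^2}{8}-\frac1{8q}\sum_{\mu\ne0}\prod_{j=1}^3G(c_j^d\mu^d)=\frac{q^2}{8},
\]
by Lemmas \ref{lem:walsh} and \ref{lem:triple} and $G(0)=0$. Exactly $q/2$ of these pairs have $a=0$.
So $T\subseteq\pi^{-1}(B)$ for exactly $q^2/8-q/2=q(q-4)/8$ elements $\pi\in\GA_1(q)$. By Lemma
\ref{lem:stab}, different elements give different blocks, and the theorem follows.
\end{proof}

\subsection{A comparison with other proofs}

The proof in \cite{Tang} is the only earlier proof of Theorem \ref{thm:main} known to us. We keep two
of its ideas: counting blocks by a triple product of Walsh coefficients, and excluding translations
from the stabilizer by the size of the Walsh support.

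The main difference lies in the evaluation of the triple product. Tang converts it into the number
of roots of
\begin{align}\label{eq:cubic}
\left(u^dx+(1+u)^d\right)^3+x^3+1.
\end{align}
He then normalizes this cubic, checks the hypotheses of the trace criterion of Berlekamp, Rumsey and
Solomon \cite{BRS67}, and computes the invariant in that criterion. Finally, he exhibits a rational
function $W$ of $u$ and $u^r$ for which the invariant equals $W^2+W$
\cite[Theorem 10, Lemmas 14 and 15]{Tang}. The substitution in Lemma \ref{lem:triple} replaces all of
these steps. It also explains why (\ref{eq:cubic}) has just one root: after a linear change of
variables, its homogenization is $\alpha X^3+\beta Y^3$, and cube roots in $\gf(q)$ are unique.
Writing a binary cubic as a sum of two cubes is classical (Sylvester's canonical form). In general it
requires solving a quadratic equation, whereas here the right basis is visible in advance.

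The proof in \cite{Tang} also quotes the Dillon--Dobbertin formula, the Walsh spectrum of $\tr(x^3)$
and the Singer difference set property. Here the one-line computation (\ref{eq:G2}) takes the place
of the last two, and the first is proved in Section \ref{sec:walsh}. We claim no new result in that
section. Equation (\ref{eq:G2}) is standard. The identity that opens the proof of Lemma
\ref{lem:sum} is the known relation between Kasami functions and M\"uller--Cohen--Matthews
polynomials \cite{Dob99,CKM20}. The link between those polynomials and Dickson polynomials comes from
\cite{CM94,Dil99,DD04}.

Recently, Nagy, McNeil and Vajda \cite{NMV26}, building on \cite{NV26}, proved Carlet's
cyclic-additive conjecture. This is the corresponding triple count for a different set, namely the
image of $(x+1)^s+x^s+1$ without the exponent $\frac1{r+1}$. They use a Gauss sum formula of Dillon
and Kashyap, root counts, the group law on the Fermat cubic and an averaging argument. Their geometric
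step adds a point of the curve to its Frobenius image, and is the closest relative of Lemma
\ref{lem:triple} that we know. None of their results is used here.

\section{Summary and concluding remarks}\label{sec:summary}

Tang's theorem has been proved for every odd $n\ge3$ and every $i$ coprime to $n$, with the following
simplifications.
\begin{itemize}
\item The design property follows from the substitution $x_j=c_jX+c_j^rY$. No criterion for the
number of roots of a cubic is needed.
\item The block size and the triviality of the stabilizer both follow from Lemma \ref{lem:sum} and
the identity $G(\rho)^2=q(1-\chi(\rho))$.
\item No theorem on APN functions, semi-bent functions or difference sets is assumed.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{BRS67} E. R. Berlekamp, H. Rumsey, G. Solomon. On the solution of algebraic equations over
finite fields. Information and Control, 10(6): 553--564, 1967.

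\bibitem{CKM20} C. Carlet, K. H. Kim, S. Mesnager. A direct proof of APN-ness of the Kasami
functions. arXiv:2002.00050, 2020.

\bibitem{CM94} S. D. Cohen, R. W. Matthews. A class of exceptional polynomials. Transactions of the
American Mathematical Society, 345: 897--909, 1994.

\bibitem{Dil99} J. F. Dillon. Multiplicative difference sets via additive characters. Designs, Codes
and Cryptography, 17: 225--235, 1999.

\bibitem{DD04} J. F. Dillon, H. Dobbertin. New cyclic difference sets with Singer parameters. Finite
Fields and Their Applications, 10(3): 342--389, 2004.

\bibitem{Dob99} H. Dobbertin. Kasami power functions, permutation polynomials and cyclic difference
sets. In: Difference Sets, Sequences and Their Correlation Properties, pp. 133--158. Kluwer,
Dordrecht, 1999.

\bibitem{NMV26} G. P. Nagy, D. S. McNeil, A. Vajda. Carlet's cyclic-additive conjecture for the
Kasami monomials. arXiv:2610.07905, 2026.

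\bibitem{NV26} G. P. Nagy, A. Vajda. On a conjecture on the Kasami APN function: reductions,
structure theorems, a proof for $k\bmod n\in\{1,2,n-2,n-1\}$, and exhaustive verification for
$n\le13$. arXiv:2608.18584, 2026.

\bibitem{Tang} C. Tang. Infinite families of $3$-designs from APN functions. Journal of Combinatorial
Designs, 28: 97--117, 2020. Statement numbers refer to the preprint arXiv:1904.04071.

\end{thebibliography}
\end{document}
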